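\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Infra-red Fixed Points and their Stability in the Minimal
Supersymmetric Standard Model with Baryon and Lepton Number Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infra-red stable fixed points of the minimal supersymmetric
standard model with baryon and lepton number violation beyond perturbation
theory, for three generations with arbitrary flavour structure and unbroken
supersymmetry. The analysis uses $a$-maximization, with its usual assumption
that there are no accidental symmetries. We show analytically that, among the
fixed points at which colour is the only interacting gauge group, all the
stable ones have the same anomalous dimensions, which we obtain in closed form.
In contrast to the one-loop result for the heaviest generations, stability
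requires both baryon and lepton number to be violated. At the stable fixed point
no gauge invariant superpotential term of any dimension is relevant, and the
electroweak gauge couplings and the charged lepton Yukawa couplings flow to
zero. Its central charge, $a=1/4+\sqrt2$, is the smallest among all the fixed
points considered. It lies on a fixed surface of complex dimension 116, along
which the proton decay operators $QQQL$ are exactly marginal. The results hold
for any number of Higgs doublet pairs.

\medskip
\noindent PACS number(s): 11.10.Hi, 11.30.Fs, 12.60.Jv
\end{abstract}

\maketitle

\section{Introduction}

Gauge invariance does not determine the Yukawa couplings of the Standard Model,
and supersymmetry adds to their number. The renormalization group (RG) offers
one way of relating them. If the flow is attracted to an infra-red fixed
point, the low energy theory loses much of its dependence on the couplings at
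high energies. This idea goes back to the fixed point of Pendleton and
Ross~\cite{PR} and the quasi-fixed point of Hill~\cite{Hill}. It is useful only
when the fixed point is stable~\cite{AK}.

The Minimal Supersymmetric Standard Model (MSSM) admits renormalizable couplings
that violate baryon number ($B$) and lepton number ($L$), and their evolution
has been studied by several groups~\cite{Barger,ADD,MM}. Ananthanarayan and
Pandita~\cite{AP1,AP2} classified the one-loop fixed points of the ratios of six
heavy generation Yukawa couplings to the strong coupling $g_3$. They found a
single stable one, at which $h_t$, $h_b$ and the $B$ violating coupling
$\lambda''_{233}$ are non-zero, and no acceptable fixed point with simultaneous
$B$ and $L$ violation. More recently Hiller, Litim and Moch~\cite{HLM} looked
for fixed points of the gauge couplings themselves, using two-loop gauge and
one-loop Yukawa beta functions, with special patterns of $L$ violating couplings
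and no $B$ violation. The MSSM solutions they found have $g_1=g_2=0$, and lie at
the large values $g_3^2/16\pi^2\simeq0.38$ and $0.69$.

These analyses are restricted in flavour and in the order of perturbation
theory, and both restrictions affect the question of stability. At the stable
point of Ref.~\cite{AP1}, where $h_t^2/g_3^2=2/17$, a small up-quark coupling
makes the ratio $h_u^2/g_3^2$ grow towards the infra-red, at a rate proportional
to $7/3-6/17>0$. Moreover, a fixed ratio is approached only as $g_3$ grows, so
the end point of the flow is outside the one-loop approximation. Exact methods
are available there, because $SU(3)_C$ with six flavours lies in Seiberg's
conformal window~\cite{Seiberg}. Duality was applied to the supersymmetric
standard model by Maekawa, by Maekawa and Sato, and by
Strassler~\cite{Maekawa,Strassler}. Quartic and baryonic deformations of
supersymmetric QCD were studied by Leigh and Strassler~\cite{LS}. We know of no
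earlier determination of the stable fixed points of the MSSM by such methods.

In this paper we remove both restrictions. We allow all the renormalizable
superpotential couplings, and use the $a$-maximization principle of Intriligator
and Wecht~\cite{IW} in place of the loop expansion. Under the standard
assumptions listed in Sec.~II, we find that every stable fixed point has the
generation independent anomalous dimensions
\begin{equation}\label{gammas}
\begin{gathered}
\gamma_Q=\frac{\sqrt2-4}{6},\qquad
\gamma_U=\frac{2-2\sqrt2}{3},\qquad
\gamma_D=\frac{\sqrt2-1}{3},\\
\gamma_L=1-\frac1{\sqrt2},\qquad
\gamma_H=\frac1{\sqrt2},\qquad
\gamma_E=0
\end{gathered}
\end{equation}
for its massless fields, and violates both $B$ and $L$. The main difficulty is
uniqueness, since there is a continuum of flavour structures and the trial
central charge is not concave. We overcome it with two determinants built from
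the couplings, and never have to enumerate the fixed points.

The paper is arranged as follows. Sec.~II sets out the model and the exact fixed
point conditions, constructs the fixed point (\ref{gammas}), and establishes its
stability. Sec.~III shows that no other anomalous dimensions are compatible with
stability. In Sec.~IV we determine the surface of fixed points through this
solution and discuss duality. Sec.~V contains the summary, together with the
limits of the analysis.

\section{Renormalization Group Equations and Infra-red Fixed Points}

The matter superfields are $Q_a$, $U_a$, $D_a$ and $E_a$ ($a=1,2,3$), with
hypercharges $Y=1/6$, $-2/3$, $1/3$ and $1$. We omit the bars on the weak
singlets. There are also $n$ doublets $H_i$ with $Y=1/2$, and $n+3$ doublets
$L_\alpha$ with $Y=-1/2$. The MSSM has $n=1$, with the down-type Higgs field
counted among the $L_\alpha$. The most general renormalizable superpotential is
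\begin{equation}\label{Wren}
W_{\rm ren}=\mu_{\alpha i}L_\alpha H_i+h_{abi}Q_aU_bH_i
+\lambda'_{\alpha ab}L_\alpha Q_aD_b
+\tfrac12\lambda''_{abc}D_aD_bU_c
+\tfrac12\lambda_{\alpha\beta c}L_\alpha L_\beta E_c .
\end{equation}
The down-quark and charged lepton Yukawa couplings are contained in $\lambda'$
and $\lambda$. For $n=1$ there are 4 masses and 72 Yukawa couplings. We also
allow, with arbitrary coefficients, the terms
\begin{equation}\label{Whigher}
LQQQ,\qquad (QU)(QD),\qquad UQQQQ,
\end{equation}
which will turn out to be marginal. Soft terms and the Fayet-Iliopoulos term are
set to zero.

At the scale $M$ the exact RG equations for a Yukawa coupling $y_{ijk}$ and for
$g_3$ are~\cite{NSVZ}
\begin{align}
\frac{dy_{ijk}}{d\ln M}&=\gamma_i{}^{l}y_{ljk}+\gamma_j{}^{l}y_{ilk}
+\gamma_k{}^{l}y_{ijl},\\
16\pi^2\frac{dg_3}{d\ln M}&=-g_3^3\,
\frac{3+{\rm Tr}\,(2\gamma_Q+\gamma_U+\gamma_D)}{1-3g_3^2/8\pi^2}.
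\end{align}
We look for superconformal fixed points with $g_3\ne0$ and $g_1=g_2=0$, and with
a superpotential $W_0$ made of the terms (\ref{Wren}) and (\ref{Whigher}). In a
flavour basis where the anomalous dimensions are diagonal, they are related to
the superconformal $R$-charges by $\gamma=\frac32R-1$. The beta functions vanish
when every term of $W_0$ has $R=2$ and
\begin{equation}\label{anomaly}
\sum_a\left(2R_{Q_a}+R_{U_a}+R_{D_a}\right)=6 .
\end{equation}
The central charge is $a=\frac{3}{32}\mathcal A$, where~\cite{AFGJ}
\begin{equation}\label{adef}
\mathcal A(R)=16+\sum_\Phi d_\Phi f(R_\Phi),\qquad f(R)=3(R-1)^3-(R-1),
\end{equation}
and $d_\Phi=6,3,3,2,2,1$ for each flavour of $Q,U,D,L,H,E$. Since
$f(2-R)=-f(R)$, a pair $L,H$ with $R_L+R_H=2$ does not contribute. The values of
central charges quoted below leave out the three fields $E_a$, which will be
free, and the electroweak vector multiplets.

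Our results rest on the following standard assumptions.
\begin{enumerate}
\item[(i)] There are no accidental symmetries, and the $R$-charges obey
$a$-maximization~\cite{IW}. That is, if a flavour generator $\xi$ preserves
$W_0$ and has no colour anomaly, then $\mathcal A(R+s\xi)$ has zero first
derivative and non-positive second derivative at $s=0$.
\item[(ii)] The relations among chiral operators follow from the equations of
motion. They are generated by $X\cdot\partial W_0/\partial\Phi$, for polynomials
$X$, supplemented by the Konishi anomaly terms, which contain the gluon field
strength~\cite{Konishi}. We call an operator non-trivial if these relations do
not set it to zero.
\item[(iii)] The theory is unitary. A non-trivial colour singlet scalar chiral
operator then has dimension $3R/2\geq1$, with equality only for a free
field~\cite{Seiberg}.
\end{enumerate}
In particular, a colour singlet superfield that is absent from $W_0$ is free,
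with $R=2/3$.

We call an operator gauge invariant if it is a singlet of
$SU(3)_C\times SU(2)_L\times U(1)_Y$. A non-trivial chiral operator added to the
superpotential is relevant, marginal or irrelevant according as $R<2$, $R=2$ or
$R>2$. Green, Komargodski, Seiberg, Tachikawa and Wecht~\cite{Green} showed that
deformations of the K\"ahler potential are never relevant, and that marginal
operators are either exactly marginal or marginally irrelevant. A fixed point is
therefore infra-red stable when it has no relevant gauge invariant chiral
operator and $g_1,g_2$ are infra-red free.

\subsection{Infra-red Fixed Points for Yukawa Couplings}

We first construct a fixed point by a sequence of relevant deformations. Let the
$n$ pairs of doublets be massive and decoupled, leaving three fields $L_a$. The
free theory has $a=19/8$ and is unstable, since $g_3$ is asymptotically free.
With no superpotential it flows to the fixed point of supersymmetric
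QCD~\cite{Seiberg}, where $R_Q=R_U=R_D=1/2$, the $L_a$ are free, and $a=131/64$.

\subsubsection{Fixed Point with $B$ violation}

At this fixed point the operator
\begin{equation}
W_B=\tfrac12\lambda''\epsilon_{abc}D_aD_bU_c
\end{equation}
has $R=3/2$ and is relevant. It preserves an $SU(6)$ acting on $Q$ and an
$SU(3)$ acting on $U$ and $D$, so the new $R$-charges are generation
independent. The conditions $R(W_B)=2$ and (\ref{anomaly}) leave one parameter,
\begin{equation}\label{family}
R_Q=x/2,\qquad R_U=2-2x,\qquad R_D=x .
\end{equation}
From Eq.~(\ref{adef}) we get $d\mathcal A/dx=81x(5-27x/4)$, so that $x=20/27$
and $a=31/18$. The lightest composite operator, $QU$, has $R=8/9$ and satisfies
the unitarity bound.

Like the stable solution of Ref.~\cite{AP1}, this fixed point violates $B$ and
conserves $L$. However, the operators $LQD$ have $R=2/3+10/9=16/9<2$. It is
therefore unstable towards lepton number violation.

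\subsubsection{Fixed Point with $B$ and $L$ violation}

We are thus led to the superpotential
\begin{equation}\label{Wstar}
W_*=\lambda'\epsilon_{abc}L_aQ_bD_c+\tfrac12\lambda''\epsilon_{abc}D_aD_bU_c ,
\end{equation}
which preserves a diagonal flavour group $SU(3)_F$. The $R$-charges are given by
Eq.~(\ref{family}) together with
\begin{equation}\label{family2}
R_L=2-3x/2,\qquad R_H=3x/2 ,
\end{equation}
where we have extended the assignment to the massive pairs. Now
\begin{equation}
\mathcal A=-243x^3+324x^2-72x-8 ,
\end{equation}
whose local maximum is at $x=(4+2\sqrt2)/9$. The fixed point values are
\begin{equation}\label{Rstar}
\begin{gathered}
R^*_Q=\frac{2+\sqrt2}{9},\qquad R^*_U=\frac{10-4\sqrt2}{9},\qquad
R^*_D=\frac{4+2\sqrt2}{9},\\
R^*_L=\frac{4-\sqrt2}{3},\qquad R^*_H=\frac{2+\sqrt2}{3},\qquad R^*_E=\frac23 .
\end{gathered}
\end{equation}
They are equivalent to Eq.~(\ref{gammas}). Using
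${\rm Tr}\,R=16(a-c)=-4-9x$, we obtain
\begin{equation}\label{ac}
a^*=\frac14+\sqrt2\simeq1.66,\qquad c^*=\frac34+\frac{9\sqrt2}{8}\simeq2.34 .
\end{equation}

This solution passes the usual tests for accidental symmetries. The colour
singlets $L$ and $QU$ have $R\simeq0.86$, while $H$, $QD$ and $QQQ$ have
$R\simeq1.14$. The antibaryons $UUU$, $UUD$, $UDD$ and $DDD$ have
$R\simeq1.45,\,1.72,\,2$ and $2.28$. All exceed $2/3$, and inserting a field
strength raises $R$ by one unit, so no unitarity bound is violated. The central
charge decreases at every step,
\begin{equation}
\frac{19}{8}>\frac{131}{64}>\frac{31}{18}>\frac14+\sqrt2 ,
\end{equation}
as the $a$-theorem requires~\cite{KS}. Finally, $a^*/c^*\simeq0.71$ lies in the
allowed range $[1/2,3/2]$~\cite{HM}.

\subsection{Stability of the Fixed Point}

We can test all chiral operators at once. For every matter field other than $E$,
Eqs.~(\ref{family}) and (\ref{family2}) say that $R^*=3xY$, with 2 added for $U$
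and $L$. Consider a gauge invariant scalar monomial containing $k$ fields of
type $U$ or $L$, $e$ fields of type $E$, and $w$ field strengths. Its fields
other than $E$ carry total hypercharge $-e$, and so
\begin{equation}\label{master}
R^*=2k+w-\left(3x-\tfrac23\right)e=2k+w-\frac{2+2\sqrt2}{3}\,e .
\end{equation}
The only fields of negative hypercharge are $U$ and $L$, and they have
$Y\geq-2/3$. Hence $k\geq3e/2$, and $k\geq1$ if any matter field is present.
There are three cases.

If $e=0$, then $R^*\geq2$. Equality holds for the gauge kinetic terms and for
the operators with $k=1$ and $w=0$, which are
\begin{equation}\label{marginal}
LH,\quad LQD,\quad LQQQ,\quad QUH,\quad DDU,\quad (QU)(QD),\quad UQQQQ .
\end{equation}
If $e=1$, then $k\geq2$ and $R^*\geq(10-2\sqrt2)/3>2$. If $e\geq2$, then
$R^*\geq e(7-2\sqrt2)/3>2$. Thus no gauge invariant chiral operator is relevant.
The least irrelevant ones include $LLE$, of dimension $5-\sqrt2$. The couplings
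$\lambda$, and with them $h_\tau$, therefore vanish in the infra-red as
\begin{equation}
\lambda(M)\propto M^{\,2-\sqrt2}.
\end{equation}

It remains to consider the electroweak couplings. Near the fixed point they obey
$16\pi^2dg_i/d\ln M=b_ig_i^3$, with $b_i=-3\,{\rm Tr}\,R\,T_i^2$ and the trace
taken over all fermions~\cite{AFGJ}. With $g_1$ in the GUT normalization,
\begin{align}
b_2&=-3\left[2+\tfrac92(R_Q^*-1)+\tfrac32(R_L^*-1)\right]=3,\\
b_1&=-\tfrac95\left[\tfrac12(R_Q^*-1)+4(R_U^*-1)+(R_D^*-1)
+\tfrac32(R_L^*-1)-1\right]=\tfrac95(1+2\sqrt2).
\end{align}
Both are positive, so $g_1$ and $g_2$ flow to zero. We conclude that
(\ref{Wstar}), and any other fixed point with the charges (\ref{Rstar}), is
infra-red stable.

\section{Uniqueness of the Stable Fixed Point}

We now take an arbitrary fixed point, with superpotential $W_0$ and charges $R$,
and assume no flavour symmetry. The charges $R^*$ assign the value 2 to every
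term in (\ref{Wren}) and (\ref{Whigher}) except $LLE$. We first show that $LLE$
is absent from $W_0$, so that $R^*$ is one of the trial $R$-symmetries of the
fixed point. We then compare $R$ with $R^*$ along the line that joins them.

\subsection{Charged Lepton Couplings}

Let $\widehat N$ be the span of the doublets $L_\alpha$ and $Q_aU_b$, and let
$J\subset\widehat N$ be the span of the $\partial W_0/\partial H_i$. Choose a
complement $N$ of $J$ with a basis of definite $R$-charges. Every non-zero
element of $N$ is a non-trivial operator. Indeed, the linear terms of the
derivatives of $W_0$ involve only $L$ and $H$. A relation
$X\cdot\partial W_0/\partial\Phi$ can therefore contain a term $L_\alpha$ or
$Q_aU_b$ only if $X$ is constant and $\Phi$ is an $H_i$, and such relations span
$J$. For the same reason the $E_c$ are non-trivial.

Since $W_0$ is linear in the $H_i$, a shift of the $H_i$ by terms in
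$E_c\widehat N$ removes every part of $LLE$ that has a factor in $J$. This shift
respects $R$ and changes no other term. What is left is $\sum_cE_cF_c$, where
each $F_c$ is a quadratic form in the elements of $N$.

Suppose that some $F_c\neq0$. Each term of $E_cF_c$ is a product of three
non-trivial operators whose $R$-charges add up to 2. By (iii), all three are
free fields. But a non-zero polynomial in free fields is non-trivial, whereas
$F_c=\partial W_0/\partial E_c$ is trivial. Hence $F_c=0$, and the fields $E_c$
are free at every fixed point.

It follows that
\begin{equation}
\xi=R-R^*
\end{equation}
preserves $W_0$, has no colour anomaly, and vanishes on the $E_c$. We write
$S_Q=\sum_a\xi_{Q_a}$, and similarly for the other fields, and define
\begin{equation}
\Sigma_3=2S_Q+S_U+S_D,\qquad \Sigma_B=S_U+2S_D,\qquad
\Sigma_L=S_Q+S_D+S_L+S_H .
\end{equation}
By Eq.~(\ref{anomaly}), $\Sigma_3=0$.

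\subsection{Conditions for Stability}

We next show that stability requires $\Sigma_B\geq0$ and $\Sigma_L\geq0$. The
reasoning is of the Hilbert-Mumford type familiar from invariant
theory~\cite{GIT}. A different connection between $a$-maximization and algebraic
stability was proposed in Ref.~\cite{CXY}.

Let $V$ be the span of the operators $LH$, $LQD$ and $DDU$. Its coordinates are
the couplings $(\mu,\lambda',\lambda'')$. Let $v_0$ be the component of $W_0$ in
$V$. Let $G$ be the group generated by the invertible linear flavour
transformations and the shifts $H_i\to H_i+t_{iab}Q_aD_b$. The shifts act on $V$
by
\begin{equation}\label{shift}
\lambda'_{\alpha ab}\to\lambda'_{\alpha ab}+\mu_{\alpha i}t_{iab}.
\end{equation}
A gauge invariant relation $X\cdot\partial W_0/\partial\Phi$ receives a
component in $V$ only from the linear terms of $X$, or from terms $QD$ in $X$
when $\Phi$ is an $H_i$. This component therefore lies in the tangent space
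$\mathfrak g\,v_0$ to the orbit of $v_0$.

Split $V=V_-\oplus V_+$, where $V_-$ is spanned by the monomials with $R<2$ and
$V_+$ by those with $R\geq2$. We have $v_0\in V_+$. At a stable fixed point
every element of $V_-$ is trivial, so
\begin{equation}
V=\mathfrak g\,v_0+V_+ .
\end{equation}
The map $G\times V_+\to V$ thus has a surjective differential at $(1,v_0)$, and
its image contains an open set.

Now let $P$ be a non-zero polynomial on $V$ that each element of $G$ multiplies
by a constant. It cannot vanish identically on $V_+$, for it would then vanish
on this open set. So some monomial of $P$ contains only couplings of operators
with $R\geq2$. Since $R^*=2$ on $V$, all these operators have $\xi\geq0$. Define
the weight of a monomial in the couplings as the sum of the $\xi$-charges of the
corresponding operators. All monomials of $P$ have the same weight, and we have
shown that this weight is non-negative. We apply this to two polynomials.

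For the first, write $\lambda''_{abc}=\epsilon_{abd}\ell_{dc}$ and take
$P_B=\det\ell$. Its weight is $\sum_d(S_D-\xi_{D_d})+S_U=\Sigma_B$.

For the second, consider the linear map that sends $3(n+3)$ variables
$z_{\alpha a}$ to the $9+3n$ quantities
\begin{equation}\label{koszul}
\sum_\alpha\left(z_{\alpha a}\lambda'_{\alpha bd}-z_{\alpha b}\lambda'_{\alpha ad}\right)
\quad(a<b),\qquad\qquad \sum_\alpha z_{\alpha a}\mu_{\alpha i},
\end{equation}
and let $P_L$ be its determinant. For $n=0$ this is Strassen's invariant of a
$3\times3\times3$ tensor~\cite{Strassen}. The map is covariant under linear
flavour transformations, which therefore multiply $P_L$ by a constant. The shift
(\ref{shift}) adds combinations of the second set of rows to the first, and
leaves $P_L$ unchanged.

To see that $P_L$ is not identically zero, take $\mu_{\alpha i}=\delta_{\alpha,i+3}$
and $\lambda'_{\alpha bd}=\epsilon_{\alpha bd}$, the latter vanishing for
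$\alpha>3$. For $z$ in the kernel, the second set in (\ref{koszul}) gives
$z_{\alpha a}=0$ for $\alpha>3$. Contracting the first set with
$\epsilon_{eab}$ gives
\begin{equation}\label{kernel}
\delta_{ed}\,{\rm tr}\,z-z_{ed}=0 .
\end{equation}
The trace of this equation yields ${\rm tr}\,z=0$, and hence $z=0$.

To find the weight of $P_L$, assign the charges
$\xi_{Q_a}+\xi_{Q_b}+\xi_{D_d}$ and $\xi_{Q_a}+\xi_{H_i}$ to the two sets of
rows, and $\xi_{Q_a}-\xi_{L_\alpha}$ to the columns. The weight of an entry is
its row charge minus its column charge. The weight of the determinant is
therefore
\begin{equation}
\left[(6+n)S_Q+3S_D+3S_H\right]-\left[(n+3)S_Q-3S_L\right]=3\Sigma_L .
\end{equation}
Thus every stable fixed point satisfies
\begin{equation}\label{ineq}
\Sigma_B\geq0,\qquad\Sigma_L\geq0 .
\end{equation}

\subsection{Anomalous Dimensions}

Assume that the fixed point is stable, and consider the cubic polynomial
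$\phi(s)=\mathcal A(R^*+s\xi)$. The true charges correspond to $s=1$, so
assumption (i) gives
\begin{equation}\label{atone}
\phi'(1)=0,\qquad\phi''(1)\leq0 .
\end{equation}
At $s=0$, substituting Eq.~(\ref{Rstar}) in $f'(R)=9(R-1)^2-1$ gives
\begin{align}
\phi'(0)&=\Big(28-\tfrac{28\sqrt2}{3}\Big)S_Q+\Big(8-\tfrac{8\sqrt2}{3}\Big)S_U
+\Big(8-\tfrac{20\sqrt2}{3}\Big)S_D-4(\sqrt2-1)(S_L+S_H)\nonumber\\
&=\Big(12-\tfrac{8\sqrt2}{3}\Big)\Sigma_3-4\,\Sigma_B-4(\sqrt2-1)\,\Sigma_L .
\label{gradient}
\end{align}
The coefficients in the second line are Lagrange multipliers in the sense of
Kutasov~\cite{Kutasov}. Their signs, together with $\Sigma_3=0$ and
(\ref{ineq}), imply
\begin{equation}\label{slope}
\phi'(0)\leq0 .
\end{equation}

The second derivative at $s=0$ is
\begin{equation}\label{hessian}
-\frac{\phi''(0)}{18}=c_Q\sum_a\xi_{Q_a}^2+c_U\sum_a\xi_{U_a}^2
+c_D\sum_a\xi_{D_a}^2
+\kappa\Big(\sum_\alpha\xi_{L_\alpha}^2-\sum_i\xi_{H_i}^2\Big),
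\end{equation}
where
\begin{equation}
c_Q=\frac{14-2\sqrt2}{3},\quad c_U=\frac{4\sqrt2-1}{3},\quad
c_D=\frac{5-2\sqrt2}{3},\quad\kappa=\frac{2\sqrt2-2}{3}
\end{equation}
are all positive. The fields $H_i$ enter with the opposite sign because
$R_H^*>1$, and we must bound their contribution. By a linear change of basis
that commutes with $R$, we can divide them into three types.

(a) \emph{Massive fields.} If $\mu$ has rank $r$ in $W_0$, the mass term can be
written as $\sum_{j\leq r}L_jH_j$. Then $\xi_{H_j}=-\xi_{L_j}$, and each massive
pair cancels in (\ref{hessian}).

(b) \emph{Massless fields coupled to linearly independent combinations of the
$Q_aU_b$.} The matrix of these couplings has a non-zero maximal minor. We can
therefore assign distinct pairs $(a,b)$ to these fields, with $h_{abi}\neq0$ and
hence $\xi_{H_i}=-\xi_{Q_a}-\xi_{U_b}$. Using $(p+q)^2\leq3p^2+\frac32q^2$, we
find
\begin{equation}
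\sum_{\rm type\ (b)}\xi_{H_i}^2\leq\sum_{a,b}(\xi_{Q_a}+\xi_{U_b})^2
\leq9\sum_a\xi_{Q_a}^2+\frac92\sum_a\xi_{U_a}^2 .
\end{equation}
The quark terms in (\ref{hessian}) dominate this contribution, since
$c_Q-9\kappa=(32-20\sqrt2)/3>0$ and $c_U-\frac92\kappa=(8-5\sqrt2)/3>0$.

(c) \emph{Fields absent from $W_0$.} These are free, so
$\xi_{H_i}=\frac23-R_H^*=-\sqrt2/3$. Suppose there is at least one. Its product
with a massless $L_\alpha$ is non-trivial, because every quadratic term in a
gauge invariant relation contains a massive field. Stability then requires
$\xi_{L_\alpha}\geq\sqrt2/3$ for each of the $n-r+3$ massless $L_\alpha$. There
are at most $n-r$ fields of type (c), so the massless $L_\alpha$ strictly
outweigh them in (\ref{hessian}).

Altogether, $\phi''(0)\leq0$. Equality requires that there be no fields of type
(c), and that $\xi$ vanish on the quarks and on the massless $L_\alpha$. It then
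vanishes on the fields of type (b) as well.

Since $\phi$ is a cubic polynomial,
\begin{equation}
\phi'(1)-\phi'(0)=\tfrac12\left[\phi''(0)+\phi''(1)\right].
\end{equation}
The left hand side is non-negative by (\ref{atone}) and (\ref{slope}), while
both terms on the right are non-positive. Hence $\phi''(0)=0$, and $\xi$
vanishes on all massless fields. Its action on the massive pairs is immaterial,
since their equations of motion express them in terms of the massless fields.

To sum up, \emph{for any $n$ and any flavour structure, a fixed point is
infra-red stable if and only if its massless fields have the charges
(\ref{Rstar}).} The proof of necessity used only perturbations by the
renormalizable operators $LH$, $LQD$ and $DDU$. Stability under these three
therefore implies stability under all gauge invariant operators.

Two further results follow. First, by assumption (i) the expression
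(\ref{gradient}) must vanish when $\xi$ is replaced by any non-anomalous
symmetry of a stable fixed point. Baryon number has
$(\Sigma_3,\Sigma_B,\Sigma_L)=(0,-3,0)$ and lepton number has $(0,0,3)$, and it
vanishes for neither. Thus \emph{every stable fixed point violates both $B$ and
$L$.} In particular, no exact fixed point built from the couplings $h_t$, $h_b$
and $\lambda''_{233}$ alone is stable.

Second, consider any fixed point, stable or not. Let $R'$ agree with $R^*$,
except that $R'=2/3$ on the fields of type (c). Then $R-R'$ is a non-anomalous
symmetry of $W_0$ that vanishes on those fields. The cubic
$\psi(s)=\mathcal A(R'+s(R-R'))$ obeys (\ref{atone}). It also obeys
$\psi''(0)\leq0$, by the estimates (a) and (b), which did not use stability.
Hence
\begin{equation}
\psi(1)-\psi(0)=\psi'(1)-\tfrac16\psi''(0)-\tfrac13\psi''(1)\geq0 .
\end{equation}
Moreover $\mathcal A(R')\geq\mathcal A(R^*)$, because $f(2/3)>0>f(R_H^*)$. We
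conclude that \emph{every fixed point satisfies $a\geq1/4+\sqrt2$.}

\section{Fixed Surface and Discussion}

The charges (\ref{Rstar}) do not fix the couplings, because the operators
(\ref{marginal}) are marginal. The fixed points near a given one form the
quotient of the space of marginal couplings by the complexified global symmetry
group~\cite{Kol,Green}. We compute this quotient at the point (\ref{Wstar}), for
gauge invariant deformations, with the massive pairs integrated out.

The operators $LQD$ and $DDU$ number 27 and 9. The colour singlets $QQQ$ that
are weak doublets form a flavour octet, which gives 24 operators $LQQQ$. There
are 81 operators $(Q_aU_b)(Q_cD_d)$. The colour triplet, weak singlet part of
$QQQQ$ has flavour representations of dimensions 15 and 3, which gives 54
operators $UQQQQ$ (see also Ref.~\cite{GKM}). With the gluon kinetic term, the
total is 196.

The relations among them come from the variations $\delta\Phi$ that have the
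gauge quantum numbers and the $R$-charge of $\Phi$. These are the 36 linear
variations of $Q,U,D,L$, together with
\begin{equation}\label{nonlinear}
\delta L_\alpha=z_{\alpha ab}Q_aU_b,\qquad\delta D_d=s_{dab}Q_aQ_b ,
\end{equation}
where $s_{dab}=s_{dba}$. The variations (\ref{nonlinear}) have 27 and 18
parameters, respectively. We must find which variations give no relation.

Consider first a linear variation that preserves $W_*$. After subtracting a
complexified generator of $SU(3)_F$, we may suppose that it acts on $D$ as a
multiple of the identity. Invariance of $DDU$ then forces the same on $U$.
Invariance of $LQD$ requires that its matrices $X_L$ and $X_Q$ satisfy
$X_L^TA+AX_Q\propto A$ for every antisymmetric $3\times3$ matrix $A$. Applying
this to the null vector of $A$, which can point in any direction, shows that
$X_Q$ is a multiple of the identity, and then so is $X_L$. The two terms of
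$W_*$ and the colour anomaly reduce the four remaining charges to hypercharge.
The linear variations therefore give $36-9=27$ relations.

For the variations (\ref{nonlinear}) it is enough to look at the terms
$(QU)(QD)$ in $\delta W_*$. The variation $\delta D$ contributes only to the
part symmetric in the flavours of the two $Q$ fields. The antisymmetric part is,
for each flavour of $U$, the first expression in (\ref{koszul}), with
$\lambda'\propto\epsilon$. By (\ref{kernel}) it vanishes only for $z=0$. The
symmetric part then vanishes only if $\epsilon_{dec}s_{dab}=0$, that is, for
$s=0$. We obtain 45 independent relations. Each non-zero combination of them
contains $(QU)(QD)$, so the 24 operators $LQQQ$ remain independent.

There are thus $196-27-45=124$ marginal couplings. Ten of them belong to cubic
operators. They form the totally symmetric part of $\lambda'_{abc}$, which no
linear variation can remove, and they define a plane cubic curve. Only $SU(3)_F$
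acts non-trivially on the 124 couplings. A smooth plane cubic is a stable point
for $SL(3,\mathbb C)$~\cite{GIT}. By the Hilbert-Mumford criterion, any set of
couplings whose cubic is smooth is then also a stable point, so that its orbit
is closed and its stabilizer is finite. The fixed surface therefore has complex
dimension
\begin{equation}
124-8=116 .
\end{equation}
A small deformation with a smooth cubic flows to a fixed point on its own
$SL(3,\mathbb C)$ orbit~\cite{Green}. If it contains the proton decay operators
$LQQQ$, so does the fixed point it reaches. These operators are irrelevant in
perturbation theory, but exactly marginal here. Likewise, the ordinary quark
Yukawa couplings enter through the marginal operator $(QU)(QD)$, which they
generate when the Higgs pair is integrated out.

Seiberg duality provides a check on these results. The dual of the model has the
same gauge group and quark content, and nine more pairs of doublets formed by
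the mesons~\cite{Maekawa}. The dual of $Q$ has the $R$-charge
$2R_Q^*-R_Q^*=R_Q^*$. The duals of $U$ and $D$ have the charges
$(R_U^*+R_D^*)-R_U^*=R_D^*$ and $R_U^*$, respectively, and their hypercharges
are interchanged in the same way. The mesons $QU$ and $QD$ have the charges
$R_L^*$ and $R_H^*$. Duality thus maps the solution (\ref{Rstar}) for $n$ pairs
to the same solution for $n+9$ pairs, as uniqueness requires.

Keeping $n$ arbitrary also allows us to relax assumption (i). If a doublet $QU$,
$QD$ or $QQQ$ reaches the unitarity bound at some fixed point, it becomes a free
field and an accidental symmetry appears. The usual description of this
situation~\cite{KPS} adds one doublet that multiplies the operator in the
superpotential, and a free doublet that replaces it. These form a new pair
$L,H$, and the new coupling is of the form (\ref{Wren}) or (\ref{Whigher}). Such
fixed points are therefore covered by Sec.~III, and they are unstable, since no
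doublet is free at (\ref{Rstar}).

\section{Summary and Conclusions}

We have determined the exact anomalous dimensions at the infra-red stable fixed
points of the MSSM with baryon and lepton number violation, with no restriction
on the flavour structure or the number of Higgs pairs. They are unique, and are
given by Eq.~(\ref{gammas}). This replaces the one-loop, heavy generation
classification of Refs.~\cite{AP1,AP2} by an exact one, and reverses one of its
conclusions: simultaneous $B$ and $L$ violation is necessary for stability.

We have also shown that the stable fixed point has no relevant gauge invariant
superpotential deformation of any dimension. The electroweak couplings vanish
logarithmically as it is approached, and the charged lepton Yukawa couplings
vanish as $M^{2-\sqrt2}$. It has the smallest central charge among the fixed
points considered, and lies on a fixed surface of complex dimension 116.

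These results are exact in the sense usual for strongly coupled supersymmetric
theories. The stability and uniqueness statements are deduced from assumptions
(i)--(iii). The existence of the fixed point (\ref{Wstar}) relies on the absence
of accidental symmetries, which we have tested but not proved. We have not shown
that every generic trajectory reaches the fixed surface. Nor have we classified
fixed points with $g_2\neq0$, none of which was found for the MSSM in
Ref.~\cite{HLM}, or those with accidental symmetries other than free doublets.
Finally, with the measured strong coupling, supersymmetry is broken well above
the scale at which this regime would set in. Our results describe the end point
of the supersymmetric flow, and do not imply bounds on the couplings at the weak
scale.

\end{document}
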